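\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{D}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bT}{\mathbb T}
\newcommand{\bS}{\mathbb S}
\newcommand{\bD}{\mathbb D}
\newcommand{\eps}{\varepsilon}
\newcommand{\II}{\mathrm{II}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\cat}{cat}
\DeclareMathOperator{\tr}{tr}

\title[Category under almost non-negative Ricci curvature]{First Betti number and Lusternik--Schnirelmann category under almost non-negative Ricci curvature}
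\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $n\ge4$, we construct a closed $n$-manifold with almost non-negative Ricci curvature whose first Betti number is $n-1$ and whose Lusternik--Schnirelmann category is three. Thus Oprea's refinement of the Bochner inequality has no counterpart for almost non-negative Ricci curvature, even one step away from the case of tori. The examples are obtained by drilling, in a flat torus, an arbitrary union of coordinate subtori of codimension at least three, at the price of a single additional dimension.
\end{abstract}

\maketitle

\section{Introduction}

On a closed Riemannian manifold $(M^n,g)$ with non-negative Ricci curvature, harmonic $1$-forms are parallel, and Bochner's inequality $b_1(M)\le n$ follows. Oprea \cite{Opr} observed that the dimension can be replaced here by a smaller homotopy invariant:
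\begin{equation}\label{eq:oprea}
b_1(M)\le \cat(M).
\end{equation}
The Lusternik--Schnirelmann category $\cat(M)$ is the least $k$ such that $M$ is covered by $k+1$ open sets, each of which is contractible in $M$. It lies between the cup-length and the dimension, see \cite{CLOT}. We are interested in what remains of \eqref{eq:oprea} when the curvature assumption is relaxed in the usual way.

\begin{D}
A closed manifold $M$ has \emph{almost non-negative Ricci curvature} if for every $\eps>0$ it carries a metric $g$ such that $\diam(M,g)^2\Ric_g\ge-\eps g$.
\end{D}

Such a manifold still satisfies $b_1(M)\le n$, by Gromov \cite{Gro} and Gallot \cite{Gal}. When $b_1(M)=n$ it is a torus, by Colding \cite{Col} and Cheeger--Colding \cite{CC}, so that \eqref{eq:oprea} holds in this case too. For smaller values of $b_1$, much is known if the \emph{sectional} curvature is almost non-negative. Yamaguchi \cite{Yam} proved that a finite cover then fibers over a torus of dimension $b_1(M)$, and Oprea and Strom \cite{OS12} obtained category bounds of Bochner type in that setting.

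The fibration theorem is false for the Ricci curvature. By gluing Schwarzschild metrics into flat tori, Anderson \cite{And} produced almost Ricci-flat manifolds with $b_1=n-1$ which do not fiber over the circle. One can still ask whether a large first Betti number forces a large category, that is, whether \emph{any} upper bound for $b_1(M)$ in terms of $\cat(M)$ alone holds under almost non-negative Ricci curvature. We are not aware of an earlier answer. We show that there is no such bound, even if $b_1(M)=n-1$.

Our first result is a geometric construction. We give the torus $\bT^{n-1}$ its product cell structure, which has one cell for each subset of $\{1,\dots,n-1\}$, and we write $\bD^2$ for the closed disc.

\begin{thmA}\label{thm:A}
Let $n\ge4$ and let $P$ be a proper subcomplex of $\bT^{n-1}$ which contains the $2$-skeleton. Then there exists a compact $(n-1)$-manifold $X$ with non-empty boundary, homotopy equivalent to $P$, such that the closed $n$-manifold
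\[
M=\partial(X\times\bD^2)
\]
has almost non-negative Ricci curvature.
\end{thmA}

Our second result is obtained by computing the category of these manifolds.

\begin{thmA}\label{thm:B}
For any $n\ge 4$ and any $c\in\{3,\dots,n-1\}$, there exists a closed $n$-manifold $M$ with almost non-negative Ricci curvature such that
\[
\pi_1(M)=\Z^{n-1}\qquad\text{and}\qquad \cat(M)=c .
\]
Its Albanese map $M\to\bT^{n-1}$ is homotopic to a map into the $(c-1)$-skeleton.
\end{thmA}

\begin{rem}
Theorem \ref{thm:B} is optimal. The rank $n-1$ cannot be raised, by \cite{Col,CC}. Moreover, every closed $n$-manifold with $n\ge4$ and $\pi_1=\Z^{n-1}$ has category in $\{3,\dots,n-1\}$. Indeed, $H^2(\pi_1;\Z/2)$ injects into $H^2(M;\Z/2)$, so the cup-length is at least three by Poincar\'e duality. The upper bound follows from Berstein's theorem (see \cite{CLOT}), because $\pi_1$ has cohomological dimension less than $n$. The curvature assumption therefore excludes no value of the category.
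\end{rem}

When $\Ric\ge0$, the space $H^1(M;\R)$ generates a free exterior algebra. By contrast, Theorem \ref{thm:A} allows us to impose any monomial relations of degree at least three.

\begin{cor}\label{cor:ring}
Let $n\ge4$ and let $\mathcal I$ be a non-zero ideal of the exterior algebra $\Lambda(x_1,\dots,x_{n-1})$ over $\Z$, generated by monomials of degree at least three. Then there is a closed $n$-manifold $M$ with almost non-negative Ricci curvature and $\pi_1(M)=\Z^{n-1}$ such that the subring of $H^*(M;\Z)$ generated by $H^1(M;\Z)$ is $\Lambda(x_1,\dots,x_{n-1})/\mathcal I$.
\end{cor}

Let us describe the proof. To kill the product $x_1x_2x_3$, one removes from $\bT^{n-1}\times\bS^1$ a neighborhood of $\{x_1=x_2=x_3=0\}\times \bS^1$ and lets the circle close up along the boundary, using the Schwarzschild metric. This idea is Anderson's. To kill $x_4x_5x_6$ as well, one has to remove a second subtorus, which necessarily meets the first one. The second Schwarzschild tube must then cross a strongly curved region and end on the horizon of the first.

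We treat this by working on the base $X$, with a positive function $u$ which records the length of the circle, and by keeping $\partial X$ strictly convex. The circle is closed up only once, at the very end. If the thickness of a tube is proportional to $u$, the error in the Ricci curvature is bounded and concentrated near the tube. A conformal change, in the spirit of Ehrlich's local deformations \cite{Ehr}, removes this error and makes the horizon strictly convex. The main difficulty is at the end of the tube. The function $u$ decreases towards an earlier horizon, so the tube narrows there, and this destroys the convexity of the boundary. In Proposition \ref{prop:prepare}, we reverse the sign of the normal derivative of $u$ at the end of the tube, by means of a solution of the linearized Einstein equation on a half-space.

Surgeries with a warped factor $\bS^2$ have been used by Hupp--Naber--Wang \cite{HNW} and Zhou \cite{Zho} to build Ricci limit spaces which are not manifolds. A small $\bS^2$ has a large Ricci curvature of its own, but it costs two dimensions. To reach $b_1=n-1$ we must use a circle, and therefore keep $u$ almost superharmonic at every step. Unlike Anderson, we obtain no upper bound on the Ricci curvature, and we do not know whether our manifolds are almost Ricci-flat in general.

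\section{Warped products with a circle}

In this section, we fix our notation and explain how to pass from a manifold with convex boundary to a closed one. We set $b:=n-1$ and $\Delta:=\tr\nabla d$. The second fundamental form of a boundary is $\II(v,v)=\langle\nabla_v\nu,v\rangle$, where $\nu$ is the outward unit normal. The boundary is strictly convex if $\II>0$.

\subsection{Curvature formulas}
Let $(X^b,g)$ be a compact connected Riemannian manifold, possibly with boundary, and let $u$ be a smooth positive function on $X$. Consider the metric
\[
G=g+u^2d\theta^2
\]
on $X\times\bS^1$, and set $e=u^{-1}\partial_\theta$. Then $\Ric_G(e,TX)=0$ and
\begin{equation}\label{eq:warp}
\Ric_G|_{TX}=\Ric_g-\frac{\nabla du}{u},\qquad \Ric_G(e,e)=-\frac{\Delta u}{u}.
\end{equation}
These quantities do not change when $u$ is multiplied by a constant. For a function $f$ on $X$, the Hessian $\nabla^Gdf$ equals $\nabla^gdf$ on $TX$, has no mixed term, and satisfies $\nabla^Gdf(e,e)=\langle du,df\rangle/u$.

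\begin{D}
Let $\lambda>0$. We say that $(g,u)$ is a \emph{$\lambda$-pair} if $\Ric_G>-\lambda G$ and $\partial X$ is empty or strictly convex for $g$.
\end{D}

By compactness, a $\lambda$-pair satisfies $\Ric_G\ge-\lambda'G$ for some $\lambda'\in(0,\lambda)$.

Replacing $(g,u)$ with $(e^{-2f}g,e^{-f}u)$ replaces $G$ with $e^{-2f}G$, and
\begin{align}
\Ric_{e^{-2f}G}&=\Ric_G+(n-2)\big(\nabla^Gdf+df\otimes df\big)+\big(\Delta_Gf-(n-2)|df|^2\big)G,\label{eq:conf}\\
\II_{e^{-2f}g}&=e^{-f}\big(\II_g-(\partial_\nu f)\,g\big).\label{eq:confII}
\end{align}
We will often use the notation
\[
\varphi:=\log u,\qquad h:=u^{-2}g,\qquad\text{so that}\qquad G=e^{2\varphi}(h+d\theta^2).
\]
With $\nu$ the outward $h$-unit normal, we then have
\begin{equation}\label{eq:optII}
\II_g=e^{\varphi}\big(\II_h+(\partial_\nu\varphi)\,h\big).
\end{equation}

\subsection{Closing up the circle}
The bending of the metric in the next proof is the one used by Perelman \cite{Per} to glue along convex boundaries.

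\begin{prop}\label{prop:close}
Let $(g,u)$ be a $\lambda$-pair on $X$, with $\partial X\neq\emptyset$. Then $\partial(X\times\bD^2)$ carries a smooth metric with $\Ric>-\lambda$ and diameter at most $\diam(X,g)+1$.
\end{prop}

\begin{proof}
Write $g=dt^2+g_t$ on a collar $0\le t\le t_0$, where $t$ is the distance to $\partial X$. If $t_0$ is small, then $S:=\frac12g_t^{-1}\partial_tg_t\le-\kappa\,\Id$ for some $\kappa>0$. Fix a smooth, even, convex function $\sigma_1$ with $\sigma_1''(0)>0$ and $\sigma_1(t)=|t|$ for $|t|\ge1$. Set $\sigma(t)=\delta\sigma_1(t/\delta)$. Then $\sigma(t)\ge t$, $0\le\sigma'\le1$ on $[0,t_0]$, and $\sigma'(t)\ge c\,t/\delta$ on $[0,\delta]$ for some $c>0$. Define
\[
\bar g=dt^2+g_{\sigma(t)},\qquad v=\sin(\omega t),\qquad 0<t\le t_1:=\frac{\pi}{4\omega}.
\]
Note that $\bar g\le g$, and that $\bar g=g$ for $t\ge\delta$.

Up to terms which are bounded independently of $\delta$, the Ricci tensor of $\bar g$ equals $-\sigma''\big((\tr S)\,dt^2+g_\sigma(S\cdot,\cdot)\big)$, which is non-negative. Hence $\Ric_{\bar g}\ge-C$ with $C$ independent of $\delta$ and $\omega$. Moreover,
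\[
-\frac{\nabla^{\bar g}dv}{v}\ge\omega^2dt^2+\kappa\,\omega\cot(\omega t)\,\sigma'g_\sigma\ge \omega^2dt^2+\kappa\min\Big(\omega,\frac{c}{2\delta}\Big)g_\sigma .
\]
We fix $\omega\ge\pi$ large. By \eqref{eq:warp}, the metric $\bar g+v^2d\theta^2$ then has positive Ricci curvature on $0<t\le t_1$, for all small $\delta$.

It remains to pass from $v$ to $u$. Let $m_0$ be a smooth concave function with $m_0(s)=s$ for $s\le1/2$ and $m_0(s)=1$ for $s\ge2$. The function $m(a,a')=a'm_0(a/a')$ is concave, homogeneous of degree one, and non-decreasing in each variable. Choose $A$ with $Av(t_1)>2\max u$. Set $\tilde u=m(u,Av)$ for $t\le t_1$ and $\tilde u=u$ elsewhere. Then $\tilde u\le u$, and $\tilde u=Av$ near $\partial X$. We take $\delta$ so small that $\tilde u=Av$ for $t\le2\delta$. For $\delta\le t\le t_1$, we have
\[
\tilde u=u\,\partial_1m+Av\,\partial_2m,\qquad \nabla d\tilde u\le \partial_1m\,\nabla du+A\,\partial_2m\,\nabla dv .
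\]
The inequalities $(\Ric_g+\lambda g)u-\nabla du>0$ and $\lambda u-\Delta u>0$ are linear in $u$, and they hold for $u$ and for $v$. Hence they hold for $\tilde u$.

Consequently, $\bar g+(A\omega)^{-2}\tilde u^2d\theta^2$, with $\theta\in\R/2\pi\Z$, satisfies $\Ric>-\lambda$. Near $t=0$ it equals $dt^2+\omega^{-2}\sin^2(\omega t)d\theta^2+g_{\sigma(t)}$, and its Ricci curvature is uniformly positive. Since $\sigma$ is even, it extends smoothly to
\[
(X\times\bS^1)\cup(\partial X\times\bD^2)=\partial(X\times\bD^2).
\]
The circles have length at most $2\pi/\omega\le2$, which gives the diameter bound.
\end{proof}

\section{Preparing the boundary}

Let $\Gamma=(\Z/2)^b$. For $I\subset\{1,\dots,b\}$, let $\Gamma_I$ be the subgroup generated by the factors indexed by $I$. In this section and the next one, $\Gamma$ acts smoothly on $X$, and all metrics and functions are $\Gamma$-invariant.

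\subsection{Axes}
\begin{D}
An \emph{axis} is a $\Gamma$-invariant union $\Sigma$ of components of the fixed set of some $\Gamma_I$, with $d:=|I|\ge3$, such that $\Sigma$ has codimension $d$ and $\Gamma_I$ acts on each normal space as the group of all sign changes of $\R^d$.
\end{D}

For any invariant metric, an axis is totally geodesic. It meets $\partial X$ orthogonally along $J:=\partial\Sigma$, because the normal $\nu$ is fixed by $\Gamma_I$ along $J$. Its normal bundle $N\Sigma$ is an orthogonal sum of $d$ parallel line bundles, namely the eigenspaces of $\Gamma_I$. We always use local frames of $N\Sigma$ made of unit sections of these lines. Such frames are parallel and unique up to signs. Our formulas will be invariant under sign changes, so they define global $\Gamma$-invariant objects.

\subsection{A linear model}
On the half-space $\{(x,t)\in\R^d\times\R:\ t\le0\}$, consider the flat metric $|dx|^2+dt^2$. A variation $k$ of this metric changes the second fundamental form of the boundary, to first order, by
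\begin{equation}\label{eq:dII}
\tfrac12\big(\partial_tk_{\alpha\beta}-\partial_\alpha k_{t\beta}-\partial_\beta k_{t\alpha}\big).
\end{equation}

\begin{lem}\label{lem:model}
There exist a function $\psi$ and a symmetric tensor $k^0$ on the closed half-space, both smooth and $O(d)$-invariant, such that:
\begin{enumerate}[i)]
\item $k^0+2\psi\,d\theta^2$ is in the kernel of the linearized Ricci operator of $|dx|^2+dt^2+d\theta^2$;
\item $|\partial^j\psi|+|\partial^jk^0|\le C_j(1+|x|+|t|)^{1-d-j}$ for all $j\ge0$;
\item $\partial_t\psi(0,0)=1$, and the matrix $B(x)$ given by \eqref{eq:dII} for $k=k^0$ at $t=0$ is compactly supported, non-negative, and satisfies $B(0)=\Id$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\eta(x,t)$ be smooth, compactly supported, radial in $x$, and equal to $\frac{d}{2(d-1)}|x|^2$ near the origin. Choose a radial function $\beta\in C_c^\infty(\R^d)$ such that
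\[
\beta(0)=1\qquad\text{and}\qquad \beta(x)\,\Id\le(d-1)\,\partial_x^2\eta(x,0).
\]
To do so, take $\beta\le1$, positive only close to the origin, and very negative on the rest of the support of $\eta(\cdot,0)$ outside the region where $\eta$ is quadratic. Let
\[
\psi(x,t)=c_d\int_{\R^d}\frac{\beta(x')\,dx'}{(|x-x'|^2+t^2)^{(d-1)/2}}
\]
be the decaying harmonic function with $\partial_t\psi=\beta$ on $\{t=0\}$. Set
\[
k^0=-\frac{2\psi}{d-1}\big(|dx|^2+dt^2\big)-\big(dt\otimes d\eta+d\eta\otimes dt\big).
\]
Then ii) holds. The last term of $k^0$ is a Lie derivative of the flat metric, so it does not contribute to the linearized Ricci tensor. The half-space has dimension $d+1$ and $\psi$ is harmonic, so the first term contributes $\partial^2\psi$. By \eqref{eq:warp}, the term $2\psi\,d\theta^2$ contributes $-\partial^2\psi$. This proves i). Finally,
\[
B=\partial_x^2\eta(\cdot,0)-\frac{\beta}{d-1}\Id,
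\]
and iii) follows.
\end{proof}

\subsection{Raising the normal derivative}

\begin{prop}\label{prop:prepare}
Let $\Sigma$ be an axis with $J=\partial\Sigma\ne\emptyset$. Then any invariant $\lambda$-pair is a uniform limit of invariant $\lambda$-pairs which satisfy
\begin{equation}\label{eq:star}\tag{$\star$}
\min_J\partial_\nu\varphi>(d-2)\max_J\big\|\II_h|_{N\Sigma}\big\|,
\end{equation}
where the unit normal $\nu$ and the operator norm are those of $h$.
\end{prop}

\begin{proof}
Let $(g,u)$ be an invariant $\lambda$-pair. Fix $L>0$ such that \eqref{eq:star} holds with $\partial_\nu\varphi+L$ in place of $\partial_\nu\varphi$. Near $J$, we use coordinates $(y,x,t)$, where $-t$ is the $h$-distance to $\partial X$ and $(y,x)\in J\times\R^d$ are Fermi coordinates of $J$ in $(\partial X,h)$. With $r^2=|x|^2+t^2$, we have
\[
h=h_J+|dx|^2+dt^2+O(r).
\]
Let $\chi(r)$ be a cut-off function supported in this neighborhood and equal to $1$ near $J$. For small $s>0$, set $\varrho=(s^2+r^2)^{1/2}$ and
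\[
G_s=G+sL\,\chi\,e^{2\varphi}\big(k^0+2\psi\,d\theta^2\big),
\]
where the coefficients of $k^0$ and $\psi$ are evaluated at $(x/s,t/s)$. Then $G_s=G+O(s)$, and the first derivatives of $G_s$ are bounded independently of $s$.

\medskip
\textbf{Step 1.} We estimate the Ricci curvature. Consider the terms of $\Ric_{G_s}-\Ric_G$ in which two derivatives fall on $k^0$ or $\psi$. If we freeze their coefficients at the point $(y,0,0)$, their sum vanishes by Lemma \ref{lem:model} i). By Lemma \ref{lem:model} ii), freezing the coefficients costs at most $C\varrho\, s^{-1}(s/\varrho)^{d+1}$. Each remaining term is bounded by $C(s/\varrho)^d+Cs(s/\varrho)^{d-1}$. Hence
\[
|\Ric_{G_s}-\Ric_G|\le C\Big(\frac s\varrho\Big)^d\le C\,\frac{s}{\varrho}.
\]
The coordinate Hessian of $\varrho$ is non-negative, with trace at least $d/\varrho$, and the Christoffel symbols of $G_s$ are bounded. Thus $\nabla^{G_s}d\varrho\ge-CG_s$ and $\Delta_{G_s}\varrho\ge c/\varrho-C$. Set
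\[
f=Ks\,\chi\,\varrho,\qquad G'=e^{-2f}G_s=:g'+u'^2d\theta^2 .
\]
Where $\chi=1$, formula \eqref{eq:conf} gives
\[
\Ric_{G'}\ge\Big(-\lambda'+(cK-C)\frac s\varrho-C\big(s+Ks+K^2s^2\big)\Big)G_s .
\]
Elsewhere, $G'\to G$ in $C^2$ as $s\to0$. We fix $K\ge C/c$. Then $\Ric_{G'}>-\lambda G'$ for small $s$.

\medskip
\textbf{Step 2.} We examine the boundary. The function $f$ is $O(s)$ in $C^1$. The only first derivatives of $G_s-G$ which are not $O(s)$ are those which fall on $k^0$ or $\psi$. Therefore
\[
\II_{g'}=\II_g+L\,e^{\varphi}\sum_{\alpha,\beta}B_{\alpha\beta}(x/s)\,dx^\alpha dx^\beta+O(s).
\]
Since $B\ge0$, the boundary is strictly convex for small $s$. Along $J$, Lemma \ref{lem:model} iii) shows that $\partial_\nu\varphi$ increases by $L+O(s)$, and that $e^{-\varphi}\II_g|_{N\Sigma}$ increases by $L\,\Id+O(s)$. By \eqref{eq:optII}, the form $\II_h|_{N\Sigma}$ changes only by $O(s)$. Our choice of $L$ gives \eqref{eq:star} for $(g',u')$.
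\end{proof}

\section{Drilling along an axis}

Given an axis $\Sigma$, let $X_\Sigma$ be the complement in $X$ of an open invariant tubular neighborhood of $\Sigma$, with its corners rounded. This is a compact connected $\Gamma$-manifold, well defined up to equivariant diffeomorphism. Its interior is equivariantly diffeomorphic to $\operatorname{int}X\setminus\Sigma$. This section is devoted to the following statement.

\begin{prop}\label{prop:drill}
If $X$ carries an invariant $\lambda$-pair $(g,u)$, then $X_\Sigma$ carries an invariant $\lambda$-pair $(g',u')$ with $\diam(X_\Sigma,g')\le\diam(X,g)+1$.
\end{prop}

\begin{proof}
We will make the increase of the diameter arbitrarily small. By Proposition \ref{prop:prepare}, we may therefore assume that \eqref{eq:star} holds if $J\neq\emptyset$. We extend $X$, $g$, $u$ and $\Sigma$ equivariantly a little beyond $\partial X$.

Let $(y,z)\in\Sigma\times\R^d$ be Fermi coordinates for $h$. Set $r=|z|$ and $\bar h=h_\Sigma+|dz|^2$. The axis is totally geodesic, the normal frame is parallel, and $\varphi$ is even in $z$. Thus, on a small tube $r\le2r_0$,
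\begin{equation}\label{eq:fermi}
h=\bar h+k,\quad \varphi=\varphi_0(y)+\varphi_1,\qquad |\partial^jk|+|\partial^j\varphi_1|\le Cr^{2-j}\quad(j=0,1,2).
\end{equation}
Let $\chi(r)\in[0,1]$ be a cut-off function equal to $1$ for $r\le r_0$ and supported in $r<2r_0$. For small $\mu>0$ and $r\ge\mu$, set
\[
U=\chi(r)\Big(\frac\mu r\Big)^{d-2},\qquad \Omega=(1+U)^{\frac4{d-2}},\qquad V=\frac{1-U}{1+U}.
\]
On $\mu<r\le r_0$, the metric $\Omega|dz|^2+V^2d\theta^2$ is the Schwarzschild--Tangherlini metric \cite{Tan} in isotropic coordinates. It is Ricci-flat. We define
\begin{align*}
h_\mu&=h+(\Omega-1)|dz|^2, & H_\mu&=h_\mu+V^2d\theta^2, & H&=h+d\theta^2,\\
\bar h_\mu&=\bar h+(\Omega-1)|dz|^2, & \bar H_\mu&=\bar h_\mu+V^2d\theta^2, & \bar H&=\bar h+d\theta^2,
\end{align*}
and
\[
g_\mu=e^{2\varphi}h_\mu,\qquad u_\mu=e^\varphi V,\qquad G_\mu=e^{2\varphi}H_\mu .
\]
The barred metrics are Riemannian products, and $\Ric_{\bar H_\mu}=\Ric_{\bar H}=\Ric_{h_\Sigma}$ for $\mu<r\le r_0$. Below, the constants do not depend on $\mu$, nor on the parameter $K$ introduced in Step 2.

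On $\mu\le r\le r_0$, the metrics $h_\mu$ and $\bar h_\mu$ are uniformly equivalent to $h$, and their derivatives of order $j$ are $O(r^{-j})$. So \eqref{eq:fermi} gives
\begin{equation}\label{eq:diff}
\nabla^{h_\mu}-\nabla^{\bar h_\mu}=O(r),\qquad \Ric_{h_\mu}-\Ric_{\bar h_\mu}=O(1).
\end{equation}
The same holds for $h$ and $\bar h$.

\medskip
\textbf{Step 1.} We prove that on $\mu<r\le r_0$,
\begin{equation}\label{eq:error}
\Ric_{G_\mu}\ge-\Big(\lambda'+\frac{C\mu}{r-\mu}\Big)G_\mu .
\end{equation}

Assume first that $r\le2\mu$. Then $V$ is comparable to $(r-\mu)/\mu$, and $|\partial^jV|\le C\mu^{-j}$. By \eqref{eq:fermi} and \eqref{eq:diff}, the Hessian and the Laplacian of $V$ change by $O(1)$ when $\bar h_\mu$ is replaced with $h_\mu$. Since $\Ric_{\bar H_\mu}$ is bounded, \eqref{eq:warp} yields
\[
|\Ric_{H_\mu}|_{H_\mu}\le \frac CV .
\]
Next, $\nabla^{\bar h_\mu}d\varphi_0=\nabla^{h_\Sigma}d\varphi_0$ because $\bar h_\mu$ is a product, and $\nabla^{\bar h_\mu}d\varphi_1=O(1)$ by \eqref{eq:fermi}. Hence $\nabla^{h_\mu}d\varphi=O(1)$. We also have $\langle dV,d\varphi\rangle_{h_\mu}=O(1)$, because $\langle dr,d\varphi\rangle_{h_\mu}=O(r)$. Therefore $|\nabla^{H_\mu}d\varphi|_{H_\mu}\le C/V$. Formula \eqref{eq:conf} now gives $|\Ric_{G_\mu}|_{G_\mu}\le C/V$, which implies \eqref{eq:error}.

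Assume now that $2\mu\le r\le r_0$, so that $V\ge1/3$. The tensor
\[
q:=H_\mu-H=\bar H_\mu-\bar H
\]
satisfies $|\partial^jq|\le CUr^{-j}$. For $a,a'\in[0,1]$, the metrics $\bar H+ak+a'q$ are uniformly equivalent to $H$, and their derivatives of order $j$ are $O(r^{-j})$. Each term of the Ricci tensor contains two derivatives of the metric, and each Christoffel symbol contains one. Thus the mixed derivative $\partial_a\partial_{a'}$ of the Ricci tensor is $O(r^{-2}\cdot r^2\cdot U)$, and that of the connection is $O(r^{-1}\cdot r^2\cdot U)$. We integrate over $[0,1]^2$ and use $\Ric_{\bar H_\mu}=\Ric_{\bar H}$. This gives
\[
\Ric_{H_\mu}-\Ric_H=O(U),\qquad \nabla^{H_\mu}-\nabla^H=\big(\nabla^{\bar H_\mu}-\nabla^{\bar H}\big)+O(rU).
\]
The tensor in parentheses is $O(U/r)$. Its values are tangent to the $(z,\theta)$-factor, on which $d\varphi=O(r)$. Hence $\nabla^{H_\mu}d\varphi-\nabla^Hd\varphi=O(U)$. By \eqref{eq:conf}, we get $\Ric_{G_\mu}-\Ric_G=O(U)$. Since $G_\mu-G=O(U)$ and $U\le\mu/r$, this proves \eqref{eq:error}.

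\medskip
\textbf{Step 2.} We remove the error by a conformal change. On $\mu<r\le r_0$, the Hessian of $r$ for $\bar H_\mu$ vanishes on $T\Sigma$. Its eigenvalues in the radial, spherical and $\theta$ directions are, respectively,
\begin{equation}\label{eq:hessr}
-\frac{\Omega'}{2\Omega^2},\qquad \frac{V}{r\Omega},\qquad \frac{V'}{\Omega V}.
\end{equation}
All three are non-negative. The third is at least $c/(r-\mu)$ if $r\le2\mu$, and the second is at least $c/(r-\mu)$ if $r\ge2\mu$. When we pass to $G_\mu$, the Hessian of $r$ on $TX$ changes by $O(1)$, by \eqref{eq:diff}. Its eigenvalue in the $\theta$ direction becomes $|dr|_{g_\mu}^2V'/V+O(1)$. It follows that
\[
\nabla^{G_\mu}dr\ge-CG_\mu,\qquad \Delta_{G_\mu}r\ge\frac{c}{r-\mu}-C .
\]
Set
\[
f=K\mu\,\chi(r)\,r,\qquad g'=e^{-2f}g_\mu,\qquad u'=e^{-f}u_\mu,\qquad G'=e^{-2f}G_\mu .
\]
By \eqref{eq:conf} and \eqref{eq:error}, on $\mu<r\le r_0$ we have
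\[
\Ric_{G'}\ge\Big(-\lambda'+\frac{(cK-C)\mu}{r-\mu}-C\big(K\mu+K^2\mu^2\big)\Big)G_\mu .
\]
Outside this tube, $G'\to G$ in $C^2$ as $\mu\to0$. Thus, if $K$ is large and then $\mu$ is small, $\Ric_{G'}>-\lambda G'$ on $X\setminus\{r\le\mu\}$.

\medskip
\textbf{Step 3.} We show that the new boundary is strictly convex. The metric $g'$ is smooth up to the hypersurface $\{r=\mu\}$, whose outward normal points towards decreasing $r$. Since $V(\mu)=0$, this hypersurface is totally geodesic for $\bar h_\mu$, by \eqref{eq:hessr}. By \eqref{eq:diff} and the bound $\langle dr,d\varphi\rangle_{h_\mu}=O(\mu)$, its second fundamental form for $g_\mu$ is $O(\mu)$. Then \eqref{eq:confII} gives
\[
\II_{g'}\ge e^{-f}(cK-C)\,\mu\,g_\mu .
\]
We fix $K$ so large that this is positive and that Step 2 applies. For each small $\mu$, we can then choose $\mu'\in(\mu,2\mu)$ such that $\{r=\mu'\}$ is strictly convex as well. Note that $u'>0$ on $\{r\ge\mu'\}$.

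\medskip
\textbf{Step 4.} We show that $\partial X$ stays strictly convex for small $\mu$. Since $f=O(\mu)$ in $C^1$, it is enough to bound $\II_{g_\mu}$ from below by a positive constant independent of $\mu$. Away from $\Sigma$ we have $g_\mu\to g$ smoothly. So we only need to do this on $\partial X\cap\{\mu\le r\le\delta\}$ for some fixed $\delta\in(0,r_0)$, and we may assume that $J\ne\emptyset$.

Let $w$ be the signed $h$-distance to $\partial X$, negative inside $X$. Up to a factor which is bounded above and below, $\II_{g_\mu}$ is the restriction to $\ker dw$ of
\[
Q_\mu=\nabla^{h_\mu}dw+\langle d\varphi,dw\rangle_{h_\mu}\,h_\mu .
\]
The corresponding form $Q$ for $h$ is positive definite on $\ker dw$, by \eqref{eq:optII}. The function $w$ is even in $z$, and $\partial_z^2w=\II_h|_{N\Sigma}$ along $J$. By \eqref{eq:star}, there is $a>0$ such that, if $\delta$ is small,
\[
|\partial_zw|\le ar\qquad\text{and}\qquad\langle d\varphi,dw\rangle_h\ge(d-2)a\qquad\text{on }\partial X\cap\{r\le\delta\}.
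\]
From \eqref{eq:fermi} and \eqref{eq:diff}, we get
\[
Q_\mu=Q+\langle d\varphi,dw\rangle_h(\Omega-1)|dz|^2-dw\circ\big(\nabla^{\bar h_\mu}-\nabla^{\bar h}\big)+O(r).
\]
The difference of connections in this formula is that of the conformal change $\Omega|dz|^2$ of $\R^d$. Its value on $(v,v)$ is a vector of $\R^d$ of length
\[
\tfrac12|(\log\Omega)'|\,|dz(v)|^2\le\frac{2U}{r}|dz(v)|^2 .
\]
So the third term is at least $-2aU|dz|^2$. On the other hand,
\[
\Omega-1\ge\frac{4}{d-2}\log(1+U)\ge\frac{2U}{d-2},
\]
so the second term is at least $2aU|dz|^2$. Therefore $Q_\mu\ge Q-Cr\,h$. This gives the required bound when $\delta$ is small.

\medskip
\textbf{Step 5.} We round the corner and estimate the diameter. Near $J$, the differentials $dw$ and $dr$ are uniformly independent. Hence, on a fixed tube around $\Sigma$ with $\Sigma$ removed, there is a bounded invariant vector field $\xi$ such that $\xi r=1$, and $\xi w=0$ near $\partial X$. The set $X\cap\{r<\mu'\}$ is a tubular neighborhood of $\Sigma$. Its complement has two strictly convex faces, which meet transversally.

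For $A$ large, the functions $\psi_1=e^{Aw}-1$ and $\psi_2=e^{A(\mu'-r)}-1$ have positive definite $g'$-Hessians near the corner. Let $\widetilde{\max}$ be a regularized maximum: it is smooth, convex, has non-negative partial derivatives of sum one, and equals $\max$ outside a thin neighborhood of the diagonal. Then $\widetilde{\max}(\psi_1,\psi_2)$ has positive definite Hessian and no critical point near the corner. Replacing $\{\max(\psi_1,\psi_2)\le0\}$ with $\{\widetilde{\max}(\psi_1,\psi_2)\le0\}$ there, we obtain a copy of $X_\Sigma$ on which $(g',u')$ is an invariant $\lambda$-pair. We can arrange that it contains $X\setminus\{r<2\mu\}$.

Finally, fix a small $\delta'>0$. Since $g'\le Cg$, the flow of $\xi$ joins any point of $X_\Sigma$ to $X\setminus\{r<\delta'\}$ by a path in $X_\Sigma$ of length at most $C\delta'$. Since $\Sigma$ has codimension at least three, any two points of $X\setminus\{r<\delta'\}$ are joined by a path of $g$-length at most $\diam(X,g)+\delta'$ which stays in a fixed compact subset of $X\setminus\Sigma$. On this subset, $g'\to g$. Hence
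\[
\limsup_{\mu\to0}\diam(X_\Sigma,g')\le\diam(X,g).\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:A}}

Let $\Gamma$ act on $\bT^b=\R^b/\Z^b$ by sign changes of the coordinates. We place the vertex of the cell structure at $(\frac12,\dots,\frac12)$. The open cell indexed by $I\subset\{1,\dots,b\}$ is then the set of points such that $x_i\ne\frac12$ exactly when $i\in I$. Let $I_1,\dots,I_N$ be the minimal index sets of the cells which are not in $P$. By assumption, $N\ge1$ and $|I_j|\ge3$ for each $j$. Set
\[
T_j=\{x\in\bT^b:\ x_i=0\text{ for all }i\in I_j\},\qquad K_j=T_1\cup\dots\cup T_j,\qquad K_0=\emptyset .
\]

\textbf{Step 1.} We construct compact connected $\Gamma$-manifolds $X_0=\bT^b,X_1,\dots,X_N$ such that $\operatorname{int}X_j$ is equivariantly diffeomorphic to $\bT^b\setminus K_j$. Assume that $X_{j-1}$ is given. The set $T_j\setminus K_{j-1}$ is $\Gamma$-invariant, and it is open and closed in the fixed set of $\Gamma_{I_j}$ in $\bT^b\setminus K_{j-1}$. The fixed set of a finite group is a submanifold transverse to the boundary, along which the normal representation is locally constant. So the closure $\Sigma$ of $T_j\setminus K_{j-1}$ in $X_{j-1}$ is an axis. We set $X_j=(X_{j-1})_\Sigma$. Finally, let $X=X_N$ and $M=\partial(X\times\bD^2)$. The boundary of $X$ is not empty, and these manifolds do not depend on any curvature bound.

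\medskip
\textbf{Step 2.} We construct the metrics. Let $\lambda>0$. The flat metric and the function $u=1$ form an invariant $\lambda$-pair on $X_0$, of diameter $\sqrt b/2$. We apply Proposition \ref{prop:drill} $N$ times, and then Proposition \ref{prop:close}. This gives a metric on $M$ such that
\[
\Ric>-\lambda\qquad\text{and}\qquad\diam M\le\frac{\sqrt b}2+N+1 .
\]
As $\lambda$ is arbitrary, $M$ has almost non-negative Ricci curvature.

\medskip
\textbf{Step 3.} We identify the homotopy type of $X$, which is that of $\bT^b\setminus K_N$. Represent each coordinate in $[-\frac12,\frac12]$ and set
\[
\rho(x)=\min_{1\le j\le N}\ \max_{i\in I_j}|x_i| .
\]
Then $\bT^b\setminus K_N=\{\rho>0\}$ and $P=\{\rho=\frac12\}$. For $\tau\in[0,1]$, multiply all the coordinates of $x$ by $(2\rho(x))^{-\tau}\ge1$ and truncate them to $[-\frac12,\frac12]$. This defines a continuous homotopy of $\{\rho>0\}$ which fixes $P$ and ends in $P$. Thus $X$ is homotopy equivalent to $P$, and Theorem \ref{thm:A} is proven. \qed

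\section{Proof of Theorem \ref{thm:B}}

Let $P$, $X$ and $M$ be as in Theorem \ref{thm:A}, and set $m=\dim P$. We view $\bD^2$ as the unit disc of $\mathbb C$. The projection $p\colon M\to X$ has the section $s(x)=(x,1)$.

\medskip
\textbf{Step 1.} We determine the fundamental group and the ring generated by $H^1$. Attaching $\partial X\times\bD^2$ to $X\times\bS^1$ kills exactly the class of the circle. Hence $p$ induces an isomorphism
\[
\pi_1(M)\simeq\pi_1(P)=\Z^{n-1},
\]
where we used that $P$ contains the $2$-skeleton. A map to a torus is determined up to homotopy by its action on $\pi_1$. So the Albanese map is homotopic to the composition $M\to X\simeq P\subset\bT^{n-1}$, after a linear identification of the Albanese torus with $\bT^{n-1}$.

The map $p^*$ is bijective on $H^1$, and it is injective in all degrees because $p\circ s$ is the identity. The cellular differential of $\bT^{n-1}$ vanishes, so $H^*(P;\Z)$ is the quotient of $\Lambda(x_1,\dots,x_{n-1})$ by the monomials which correspond to the missing cells. This ring is generated in degree one. Hence it is isomorphic to the subring generated by $H^1(M;\Z)$. This proves Corollary \ref{cor:ring}.

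\medskip
\textbf{Step 2.} We prove that $\cat(M)\ge m+1$. The argument of Step 1, with coefficients in $\Z/2$, gives a non-zero product of $m$ classes of degree one in $H^m(M;\Z/2)$. Since $m<n$, Poincar\'e duality provides a class of positive degree whose product with it is non-zero. The cup-length of $M$ is thus at least $m+1$.

\medskip
\textbf{Step 3.} We prove that $\cat(M)\le m+1$, by the classical device of mixing two covers (see \cite{CLOT,OS11}). Since $\cat(X)=\cat(P)\le m$, there is an open cover $U_0,\dots,U_m$ of $M$ such that each $p|_{U_i}$ is null-homotopic. Set
\[
W_0=M\setminus(X\times\{-1\}),\qquad W_1=M\setminus(X\times\{1\}).
\]
The pair $(\bD^2\setminus\{-1\},\bS^1\setminus\{-1\})$ is a half-plane with its boundary, so it contracts to the point $1$ as a pair. Hence the inclusion $W_0\to M$ is homotopic to $s\circ p|_{W_0}$. The same holds for $W_1$, after a rotation of the disc. It follows that each $U_i\cap W_j$ is contractible in $M$.

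Partitions of unity $(\alpha_i)$ and $(\beta_j)$ subordinate to these two covers define a map $F$ from $M$ to the product of an $m$-simplex and a $1$-simplex. Triangulate this product so finely that, in the barycentric subdivision, each open star lies in one of the sets $\{\alpha_i>0,\ \beta_j>0\}$. For $0\le l\le m+1$, let $O_l$ be the union of the open stars of the barycenters of the $l$-simplices. These stars are pairwise disjoint. Thus $F^{-1}(O_l)$ is a disjoint union of open sets which are contractible in $M$. As $M$ is connected, $F^{-1}(O_l)$ is contractible in $M$. These $m+2$ sets cover $M$.

\medskip
We have shown that $\cat(M)=\dim P+1$. If $3\le c\le n-1$, the $(c-1)$-skeleton of $\bT^{n-1}$ is a proper subcomplex which contains the $2$-skeleton. Taking it as $P$ proves Theorem \ref{thm:B}. \qed

\begin{thebibliography}{CLOT03}

\bibitem[And92]{And}
M.~T. Anderson.
\newblock Hausdorff perturbations of Ricci-flat manifolds and the splitting theorem.
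\newblock {\em Duke Math. J.}, 68:67--82, 1992.

\bibitem[CC97]{CC}
J.~Cheeger and T.~H. Colding.
\newblock On the structure of spaces with Ricci curvature bounded below. I.
\newblock {\em J. Differential Geom.}, 46:406--480, 1997.

\bibitem[CLOT03]{CLOT}
O.~Cornea, G.~Lupton, J.~Oprea, and D.~Tanr\'e.
\newblock {\em Lusternik--Schnirelmann category}.
\newblock Math. Surveys Monogr. 103, Amer. Math. Soc., 2003.

\bibitem[Col97]{Col}
T.~H. Colding.
\newblock Ricci curvature and volume convergence.
\newblock {\em Ann. of Math. (2)}, 145:477--501, 1997.

\bibitem[Ehr76]{Ehr}
P.~Ehrlich.
\newblock Metric deformations of curvature. I. Local convex deformations.
\newblock {\em Geom. Dedicata}, 5:1--23, 1976.

\bibitem[Gal83]{Gal}
S.~Gallot.
\newblock In\'egalit\'es isop\'erim\'etriques, courbure de Ricci et invariants g\'eom\'etriques. II.
\newblock {\em C. R. Acad. Sci. Paris S\'er. I Math.}, 296:365--368, 1983.

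\bibitem[Gro81]{Gro}
M.~Gromov.
\newblock {\em Structures m\'etriques pour les vari\'et\'es riemanniennes}.
\newblock CEDIC, Paris, 1981.

\bibitem[HNW23]{HNW}
E.~Hupp, A.~Naber, and K.-H. Wang.
\newblock Lower Ricci curvature and nonexistence of manifold structure.
\newblock arXiv:2308.03909, 2023.

\bibitem[Opr02]{Opr}
J.~Oprea.
\newblock Category bounds for nonnegative Ricci curvature manifolds with infinite fundamental group.
\newblock {\em Proc. Amer. Math. Soc.}, 130:833--839, 2002.

\bibitem[OS11]{OS11}
J.~Oprea and J.~Strom.
\newblock Mixing categories.
\newblock {\em Proc. Amer. Math. Soc.}, 139:3383--3392, 2011.

\bibitem[OS12]{OS12}
J.~Oprea and J.~Strom.
\newblock On Fox's $m$-dimensional category and theorems of Bochner type.
\newblock {\em Topology Appl.}, 159(5), 2012.

\bibitem[Per97]{Per}
G.~Perelman.
\newblock Construction of manifolds of positive Ricci curvature with big volume and large Betti numbers.
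\newblock In {\em Comparison geometry}, MSRI Publ. 30, pages 157--163. Cambridge Univ. Press, 1997.

\bibitem[Tan63]{Tan}
F.~R. Tangherlini.
\newblock Schwarzschild field in $n$ dimensions and the dimensionality of space problem.
\newblock {\em Nuovo Cimento}, 27:636--651, 1963.

\bibitem[Yam91]{Yam}
T.~Yamaguchi.
\newblock Collapsing and pinching under a lower curvature bound.
\newblock {\em Ann. of Math. (2)}, 133:317--357, 1991.

\bibitem[Zho26]{Zho}
S.~Zhou.
\newblock Examples of Ricci limit spaces with infinite bubbles.
\newblock arXiv:2611.33884, 2026.

\end{thebibliography}
\end{document}
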